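# When Is a Three-Dimensional Spin TFT Fermionic?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gauging the fermion line of a spin modular category $\mathcal C$ produces a three-dimensional spin TFT. We determine when its invariants depend on the spin structure. They do so only through the Rokhlin invariant if and only if the super-modular category $\mathcal C_0\subset\mathcal C$ is split, and only through the induced spin$^c$ structure if and only if all state spaces are even. We then show that neither property can be read off from the modular data of $\mathcal C_0$ or from manifolds of bounded genus. For every $N$ we construct a unitary example which is not split, although $\mathcal C_0$ has the modular data of a split category and the TFT agrees with an oriented gauge theory on all closed manifolds of Heegaard genus at most $N$. In particular, the $S$- and $T$-matrices of a super-modular category do not determine its fusion rules. The fermion in these examples has no fixed points and the universal grading group is $\mathbb Z_2$. This answers in the negative questions of Bruillard et al. and of Gröne and Runkel.

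## 1 Introduction

Spin TFTs refining the Witten–Reshetikhin–Turaev theories go back to [BM96, Bel98], and their invariants were extended to all modular categories $\mathcal C$ with a fermion $f$ in [Bla03, BBC17]. Gröne and Runkel [GR24] construct a TFT $\mathcal Z^{\mathsf{sp}}$ for each such pair by gauging the line defect $f$. Braiding with $f$ gives a grading $\mathcal C=\mathcal C_0\oplus\mathcal C_1$. The super-modular category $\mathcal C_0$ describes the anyons of a fermionic topological phase, and the simple objects of $\mathcal C_1$ are its *vortices*.

Some of these theories are fermionic in name only. If $\mathcal C_0$ is *split*, i.e. of the form $\mathcal B\boxtimes\langle f\rangle$ with $\mathcal B$ modular, then $\mathcal Z^{\mathsf{sp}}$ is an oriented theory stacked with an invertible one. In this paper we ask how the remaining theories can be recognised. Three concrete versions of this problem arise from the literature.

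- For which $(\mathcal C,f)$ do the invariants depend on the spin structure? Examples of both behaviours are given in [GR24].
- Suppose that no simple object is fixed by $f$. The state spaces of the torus are then even. Must this persist in higher genus, and must $\mathcal C$ have a grading with more than two components? This is left open in [GR24, Rem. 5.1.6], where it is related to [BGHNPRW17, Question 2.19]. See also [BRWZ18, Sec. 3.2].
- Fermionic phases are classified in practice through the modular data of $\mathcal C_0$ [LKW16, CKSY23, BCPT26]. The Verlinde formula only recovers the sums $N_{ab}^c+N_{ab}^{fc}$ from them. Do the modular data determine the fusion rules, or at least whether $\mathcal C_0$ is split?

We answer all three. The answer to the first does not require unitarity. Writing $\mu$ for the Rokhlin invariant, it is

**Theorems 3.1.1 and 3.2.1 (simplified).** *Let $(\mathcal C,f)$ be a spin modular category, and let $(M,s)$ range over all closed spin three-manifolds.*

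1. *$\mathcal Z^{\mathsf{sp}}(M,s)$ is independent of $s$ if and only if there is an invertible vortex $v$ with $v^{\otimes2}\cong1$ and $\theta_v^2=1$.*
2. *It depends only on the spin$^c$ structure induced by $s$ if and only if there is an invertible vortex.*
3. *The product $\mathcal Z^{\mathsf{sp}}(M,s)\,\mathcal Z^{\mathsf{sp}}(-M,s)$ is independent of $s$ if and only if $\mathcal C_0$ is split. In this case $\mathcal Z^{\mathsf{sp}}(M,s)=\zeta^{\mu(M,s)}\mathcal Z^{\mathsf{or}}_{\mathcal B}(M)$ with $\zeta^{16}=1$.*

The condition in part 2 is also equivalent to all state spaces being even (Proposition 6.1.1). That an invertible vortex allows a coupling to spin$^c$ structures is familiar in physics, see e.g. [KB21]. The new content lies in the converse implications, which produce objects of $\mathcal C$ from identities between closed invariants.

The manifolds used in the proof grow with $\mathcal C$. Our main result shows that this cannot be avoided, and it settles the other two questions.

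**Theorem 5.4.1.** *For every $N\ge3$ there are a finite group $Q$ and a unitary spin modular category $(\mathcal C,f)$ with the following properties.*

1. *The fermion has no fixed points, and $1$ and $f$ are the only invertible objects. The universal grading group of $\mathcal C$ is $\mathbb Z_2$.*
2. *$\mathcal C_0$ is not split, but it has the same modular data as $Z(\mathsf{Vect}_Q)\boxtimes\langle f\rangle$.*
3. *If $\pi_1(M)$ is generated by $N$ elements, then $\mathcal Z^{\mathsf{sp}}(M,s)=|\mathrm{Hom}(\pi_1M,Q)|/|Q|$ for every $s$.*
4. *The state spaces are even in genus $g\le N/2$, but not in every genus.*

Mignard and Schauenburg [MS21] showed that modular data do not determine a modular category, and stronger examples are given in [LT26]. For modular categories the fusion rules are always determined, by the Verlinde formula. Part 2 says that for super-modular categories even this fails. It also gives a counterexample to the statement in [CKSY23, Sec. 2.2] that the modular data of a non-split category never extend to a projective representation of $SL_2(\mathbb Z)$. The failure is sharp: the invariants of the three-component Hopf link do suffice to recover the fusion rules (Proposition 6.2.2).

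The examples are finite gauge theories with an action of Gu–Wen type [GW14, GK16, BGK17], realised as twisted doubles containing a fermion as in [BGHNPRW17, Sec. 2.2]. Cohomology classes which vanish on all tori have been used before to construct symmetries that are invisible in genus one [Dav14, KB25]. We need an action which is trivial on every subgroup with few generators, together with control over the trivialisations on commuting pairs. We obtain it from a perfect Fuchsian group. Such a group has the mod 2 cohomology of $S^2$, and the action is a finite counterpart of the Hopf term of the $S^2$ sigma model [FKS18]. The group $Q$ is found by a compactness argument, and we give no bound on its order.

The paper has the following structure.

In Section 2 we fix conventions and recall the formulas for $\mathcal Z^{\mathsf{sp}}$.

In Section 3 we characterise the dependence on the spin structure.

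In Section 4 we construct the groups and cocycles.

In Section 5 we build the spin modular categories and prove the main theorem.

In Section 6 we give applications to fermion parity and to fusion rules.

## 2 Spin Modular Categories

We collect the facts about modular categories and their spin invariants that are needed later. All categories are linear over $\mathbb C$, and all three-manifolds are closed, connected and oriented.

### 2.1 Conventions

For a simple object $X$ of a ribbon fusion category, $d_X$ is its dimension and $\theta_X$ its twist. We put $s_{XY}=\mathrm{tr}(c_{Y,X}c_{X,Y})$ and call $(s,\theta)$ the *modular data*. If $v$ is invertible and $X$ is simple, their double braiding is a scalar $b(v,X)$. We have $d_v=\pm1$, $b(v,v)=\theta_v^2$ and $\theta_{v^{\otimes x}}=\theta_v^{x^2}$.

In Sections 2 and 3 we fix:

- $\mathcal C$: a modular fusion category, not necessarily unitary,
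- $f$: a *fermion* in $\mathcal C$, i.e. $f\otimes f\cong1$ and $\theta_f=-1$.

The pair is a *spin modular category*. Setting $b(f,X)=(-1)^{\deg X}$ defines a faithful grading $\mathcal C=\mathcal C_0\oplus\mathcal C_1$, and the transparent simple objects of $\mathcal C_0$ are $1$ and $f$. A *fixed point* is a simple $X$ with $f\otimes X\cong X$. Comparing twists shows that it is a vortex. We call $\mathcal C_0$ *split* if $\mathcal C_0\simeq\mathcal B\boxtimes\langle f\rangle$ for a modular subcategory $\mathcal B$.

The Kirby colour is $\omega=\omega_0+\omega_1$ with $\omega_i=\sum_{X\in\mathrm{Irr}(\mathcal C_i)}d_XX$. We will use three standard results.

- A $0$-framed circle coloured by $\omega$ acts on the object it encircles as $\dim\mathcal C$ times the projector onto the $1$-isotypic part [BK01, Sec. 3.1].
- If $\mathcal B\subset\mathcal C$ is modular, then so is its centraliser $\mathcal B'$, and $\mathcal C\simeq\mathcal B\boxtimes\mathcal B'$ [Müg03].
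- The universal grading group of $\mathcal C$ is dual to the group of invertible objects. The adjoint subcategory, generated by $\mathbb L=\bigoplus_XX\otimes X^*$, is the centraliser of the invertible objects [GN08, Sec. 6].

### 2.2 Invariants and State Spaces

Let $L$ be a framed oriented link with linking matrix $\Lambda$, and let $M_L$ be the result of surgery on $L$. Spin structures on $M_L$ correspond to *characteristic* vectors $s\in\mathbb Z_2^{|L|}$, i.e. solutions of $(\Lambda s)_i\equiv\Lambda_{ii}\bmod2$. The group $H^1(M_L;\mathbb Z_n)$ is the kernel of $\Lambda$ modulo $n$, and for $n=2$ it acts on spin structures by addition [GS99, Sec. 5.7]. We include the case $\mathbb Z_0=\mathbb Z$.

Write $\mathcal F$ for the invariant of coloured links, and $L(\omega_s)$ for $L$ with its $i$-th component coloured by $\omega_{s_i}$. Choose a square root $\mathcal D$ of $\dim\mathcal C$ and put $\Delta=\mathcal D^{-1}\sum_Xd_X^2\theta_X$. By [GR24, Prop. 5.1.9],

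$$\mathcal Z^{\mathsf{sp}}(M_L,s)=2\,\mathcal D^{-1-|L|}\,\Delta^{-\mathrm{sign}(\Lambda)}\,\mathcal F(L(\omega_s)).\tag{2.1}$$

**Lemma 2.2.1.** *Let $v$ be invertible, $x\in\mathbb Z^{|L|}$, and let $s\in\mathbb Z_2^{|L|}$ be arbitrary. Then*

$$\mathcal F(L(\omega_{s+\deg(v)x}))=\theta_v^{\,x^T\Lambda x}\sum_{X_i\in\mathrm{Irr}(\mathcal C_{s_i})}\ \prod_id_{X_i}\,b(v,X_i)^{(\Lambda x)_i}\;\mathcal F(L(X_1,\dots,X_{|L|})).$$

*In particular, $\mathcal F(L(\omega_s))=0$ unless $s$ is characteristic.*

*Proof.* We have $\omega_{s_i+\deg(v)x_i}=d_v^{x_i}\,v^{\otimes x_i}\otimes\omega_{s_i}$. So the left hand side is obtained by adding a parallel copy of $L$ coloured by the powers $v^{\otimes x_i}$. Unlinking this copy from $L$ produces the factors $b(v,X_i)^{(\Lambda x)_i}$. The copy itself evaluates to $\theta_v^{x^T\Lambda x}\prod_id_v^{x_i}$, and the dimensions cancel.

Taking $v=f$ and $x$ the $i$-th basis vector shows that $\mathcal F(L(\omega_s))$ equals itself times $(-1)^{\Lambda_{ii}+(\Lambda s)_i}$. $\square$

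The state space of a spin surface $(\Sigma_g,\sigma)$ of genus $g$ has two summands, coming from the oriented theory with a puncture labelled $1$ or $f$. We call them *even* and *odd* and denote their dimensions by $\dim_\pm(\Sigma_g,\sigma)$. For $d_f=1$ this is the parity in super-vector spaces. By [GR24, Thm. 4.6.1],

$$\sum_\sigma\dim_-(\Sigma_g,\sigma)=\dim\mathrm{Hom}(f,\mathbb L^{\otimes g}).\tag{2.2}$$

## 3 Dependence on the Spin Structure

The idea of this section is that independence of the spin structure forces certain signed sums over simple objects to vanish. The functions that can be inserted in these sums form an algebra, and this algebra is large enough to isolate the invertible objects.

### 3.1 Shifting the Spin Structure

**Theorem 3.1.1.** *Let $n\ge0$ be even. The following are equivalent.*

1. *$\mathcal Z^{\mathsf{sp}}(M,s+x)=\mathcal Z^{\mathsf{sp}}(M,s)$ for all $(M,s)$ and all $x$ in the image of $H^1(M;\mathbb Z_n)\to H^1(M;\mathbb Z_2)$.*
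2. *There is an invertible vortex $v$ with $v^{\otimes n}\cong1$ and $\theta_v^n=1$.*

For $n=2$ the first condition says that the invariants are independent of $s$. For $n=0$ it says that they depend only on the induced spin$^c$ structure. Indeed, $s$ and $s+x$ induce the same spin$^c$ structure exactly when $x$ has an integral lift.

*Proof.* Assume (2) and let $x$ be an integer vector with $\Lambda x\equiv0\bmod n$. All the factors $\theta_v^{x^T\Lambda x}$ and $b(v,X_i)^{(\Lambda x)_i}$ in Lemma 2.2.1 are $1$, and (1) follows from (2.1).

Now assume (1). A *test link* is a framed link $L$ with a distinguished component $K$ such that the column of $\Lambda$ belonging to $K$ vanishes modulo $n$. Colour $K$ by a simple object $X$ and all other components by $\omega$, and let $\Phi_L(X)$ be the resulting invariant divided by $d_X$.

The basis vector of $K$ is a class in $H^1(M_L;\mathbb Z_n)$. Adding it permutes the characteristic vectors, changes $s_K$, and by (1) preserves $\mathcal F(L(\omega_s))$. The other vectors $s$ contribute zero by Lemma 2.2.1. Therefore

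$$0=\sum_{s\in\mathbb Z_2^{|L|}}(-1)^{s_K}\mathcal F(L(\omega_s))=\sum_{X\in\mathrm{Irr}(\mathcal C)}(-1)^{\deg X}d_X^2\,\Phi_L(X).\tag{3.1}$$

The connected sum of two test links along their distinguished components is a test link, and $\Phi$ is multiplicative under this operation. The $0$-framed unknot gives $\Phi=1$. Hence the $\Phi_L$ span a unital algebra $\mathcal A$ of functions on $\mathrm{Irr}(\mathcal C)$, and (3.1) holds for every element of $\mathcal A$.

The $n$-framed unknot shows that $X\mapsto\theta_X^n$ lies in $\mathcal A$. We claim that so does

$$X\longmapsto d_X^{-k}\dim\mathrm{Hom}(1,X^{\epsilon_1}\otimes\dots\otimes X^{\epsilon_k})\tag{3.2}$$

for any signs with $\epsilon_1+\dots+\epsilon_k\equiv0\bmod n$, where $X^+=X$ and $X^-=X^*$.

To see this, take a $0$-framed unknot $U$ with $k$ unlinked $0$-framed meridians, oriented to have linking numbers $\epsilon_i$ with $U$. Join the meridians into one $0$-framed knot $K$ by $k-1$ bands compatible with the orientations. Put a small $0$-framed circle around each band. The knot $K$ has linking number $\sum\epsilon_i$ with $U$ and $0$ with the small circles, so this is a test link.

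Each small circle encloses $X\otimes X^*$. It therefore cuts its band and contributes a factor $\dim\mathcal C/d_X$. What remains is $U$ with its $k$ meridians, which evaluates to $\dim\mathcal C$ times the dimension of the Hom space in (3.2). Thus $\Phi_L$ is $(\dim\mathcal C)^k$ times (3.2), proving the claim.

It follows that $\mathcal A$ contains the functions

$$d_X^{-2},\qquad d_X^{-4}\dim\mathrm{End}(X\otimes X^*),\qquad d_X^{-n}\dim\mathrm{Hom}(1,X^{\otimes n}),\qquad\theta_X^n.$$

All four take the value $1$ precisely on the set $A_n$ of invertible $X$ with $X^{\otimes n}\cong1$ and $\theta_X^n=1$. By Lagrange interpolation the indicator function of $A_n$ lies in $\mathcal A$. Equation (3.1) now reads $\sum_{X\in A_n}(-1)^{\deg X}=0$. Since $1\in A_n$, the set $A_n$ contains a vortex. $\square$

**Remark 3.1.2.** For unitary $\mathcal C$ and $n=2$, two manifolds suffice. Choose $g$ with $2^g\ge\mathrm{rank}\,\mathcal C$ and consider

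$$\Phi(X)=d_X^{-2g-2}\dim\mathrm{Hom}(1,X\otimes X)\cdot\tfrac12(1+\theta_X^2).$$

On invertible objects this is the indicator function of $A_2$. Every other simple object has $d_X^2\ge2$ and contributes at most $2^{-g}$ to (3.1). So (3.1) fails for $\Phi$ unless $A_2$ contains a vortex.

The function $\Phi$ is a combination of two test links, each a connected sum of $g+2$ links from a fixed finite list. Hence, if $\mathcal Z^{\mathsf{sp}}$ depends on the spin structure at all, it does so on a manifold whose fundamental group has $O(\log\mathrm{rank}\,\mathcal C)$ generators.

### 3.2 Split Categories

Let $\mu(M,s)\in\mathbb Z_{16}$ be the Rokhlin invariant. We write $\mathcal Z^{\mathsf{or}}_{\mathcal B}$ for the Reshetikhin–Turaev invariant of a modular category $\mathcal B$.

**Theorem 3.2.1.** *The following are equivalent.*

1. *For every $M$, the product $\mathcal Z^{\mathsf{sp}}(M,s)\,\mathcal Z^{\mathsf{sp}}(-M,s)$ is independent of $s$.*
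2. *There is a vortex $X$ with $X\otimes X\in\langle f\rangle$.*
3. *$\mathcal C_0$ is split.*
4. *There are a modular category $\mathcal B$ and a 16th root of unity $\zeta$ such that $\mathcal Z^{\mathsf{sp}}(M,s)=\zeta^{\mu(M,s)}\mathcal Z^{\mathsf{or}}_{\mathcal B}(M)$ for all $(M,s)$.*

For unitary $\mathcal C$, the product in (1) is $|\mathcal Z^{\mathsf{sp}}(M,s)|^2$.

*Proof.* (1)$\Rightarrow$(2). The object $f\boxtimes f\in\mathcal C\boxtimes\mathcal C^{\mathrm{rev}}$ has twist and dimension $1$. Its centraliser is $\bigoplus_i\mathcal C_i\boxtimes\mathcal C_i^{\mathrm{rev}}$. Let $\mathcal C^\sharp$ be the modularisation of this centraliser, i.e. its category of modules over $1\oplus(f\boxtimes f)$ [Bru00, KO02]. It is spin modular, with fermion induced from $f\boxtimes1$.

Induction is a ribbon functor. It identifies the two objects of a free orbit of $f\boxtimes f$, and it splits a fixed simple object into two of half the dimension. Hence it sends $\omega_i\boxtimes\omega_i$ to $2\omega_i^\sharp$, and

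$$\mathcal F_{\mathcal C}(L(\omega_s))\,\mathcal F_{\mathcal C^{\mathrm{rev}}}(L(\omega_s))=2^{|L|}\,\mathcal F_{\mathcal C^\sharp}(L(\omega_s^\sharp)).$$

The second factor on the left is the $\mathcal C$-invariant of the mirror link, which presents $-M_L$. So by (1) the invariants of $\mathcal C^\sharp$ are independent of $s$. Theorem 3.1.1 provides a self-dual invertible vortex $v\in\mathcal C^\sharp$.

The object of $\mathcal C\boxtimes\mathcal C^{\mathrm{rev}}$ underlying $v$ is self-dual and has Frobenius–Perron dimension $2$. There are two possibilities for it, in terms of vortices $X,Y$ of $\mathcal C$.

- It is $(X\boxtimes Y)\oplus(fX\boxtimes fY)$. Then $X$ is invertible and $X^*\in\{X,fX\}$.
- It is $X\boxtimes Y$, with $X$ and $Y$ fixed points. Then $X$ is self-dual, and both $X\otimes X^*$ and $Y\otimes Y^*$ contain $1\oplus f$. Comparing Frobenius–Perron dimensions gives $X\otimes X\cong1\oplus f$.

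In both cases (2) holds.

(2)$\Rightarrow$(3). The objects $1,f,X,fX$ span a fusion subcategory $\mathcal I$. It is modular because $f$ braids non-trivially with $X$ and $fX$. Thus $\mathcal C\simeq\mathcal I'\boxtimes\mathcal I$ and $\mathcal C_0\simeq\mathcal I'\boxtimes\langle f\rangle$.

(3)$\Rightarrow$(4). Write $\mathcal C\simeq\mathcal B\boxtimes\mathcal I$ with $\mathcal I=\mathcal B'$. Then $\mathcal I_0=\langle f\rangle$ and $\dim\mathcal I=4$. Choose the square roots $2$ and $\mathcal D/2$ for $\mathcal I$ and $\mathcal B$. Formula (2.1) factorises as $\mathcal Z^{\mathsf{or}}_{\mathcal B}\cdot\mathcal Z^{\mathsf{sp}}_{\mathcal I}$.

Every closed spin three-manifold has a surgery presentation with even framings and $s=0$, and then $\mathrm{sign}(\Lambda)\equiv\mu\bmod16$ [GS99, Sec. 5.7]. For such a link $\mathcal F_{\mathcal I}(L(\omega_0))=2^{|L|}$, so $\mathcal Z^{\mathsf{sp}}_{\mathcal I}=\Delta_{\mathcal I}^{-\mathrm{sign}(\Lambda)}$. An even presentation of $S^3$ of signature $16$ shows that $\Delta_{\mathcal I}^{16}=1$. Take $\zeta=\Delta_{\mathcal I}^{-1}$.

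(4)$\Rightarrow$(1) holds because $\mu(-M,s)=-\mu(M,s)$. $\square$

## 4 Locally Trivial Gu–Wen Cocycles

This section contains the group theory behind the main theorem. All cochains are normalised and take values in $\mathbb F_2$, and cochains on profinite groups are continuous. In Sections 4 and 5 we fix:

- $N$: an integer with $N\ge3$.

**Definition.** A *Gu–Wen cocycle* on a group is a pair $(e,\nu)$ of cochains of degrees $2$ and $3$ with
$$\delta e=0,\qquad\delta\nu=e\cup e.$$
A *trivialisation* on a subgroup $H$ is a pair $(\xi,\lambda)$ of cochains on $H$ of degrees $1$ and $2$ with
$$\delta\xi=e,\qquad\delta\lambda=\nu+\xi\cup e.$$

Both notions are compatible with pullback along homomorphisms.

### 4.1 A Perfect Fuchsian Group

Choose $r=2N+3$ distinct odd primes $p_i$ and let

$$\Gamma=\langle x_1,\dots,x_r\mid x_1^{p_1},\dots,x_r^{p_r},\ x_1\cdots x_r\rangle.$$

This is a cocompact Fuchsian group. It is perfect because the $p_i$ are pairwise coprime, and its Euler characteristic satisfies $-\chi(\Gamma)=r-2-\sum_i1/p_i\ge N$.

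All point stabilisers in the hyperbolic plane $\mathbb H$ have odd order. For a subgroup $\Gamma_1$ of finite index, $H^*(\Gamma_1;\mathbb F_2)$ is therefore the cohomology of the closed oriented surface $\mathbb H/\Gamma_1$. So $H^2=\mathbb F_2$ and $H^k=0$ for $k\ge3$. Restriction to a further subgroup of finite index acts on $H^2$ as multiplication by the index.

Let $\Pi$ be the profinite completion of $\Gamma$. Finitely generated Fuchsian groups are good, i.e. they have the same cohomology with finite coefficients as their profinite completions [GJZ08, Sec. 3]. The statements just made thus hold for the open subgroups of $\Pi$.

The next lemma adapts a standard argument for Demushkin groups, cf. [Ser97, Ch. I, §4.5].

**Lemma 4.1.1.** *Let $H\subset\Pi$ be a closed subgroup which is topologically generated by $N$ elements. Then $H^k(H;\mathbb F_2)=0$ for $k\ge2$.*

*Proof.* The cohomology of $H$ is the colimit of the cohomology of the open subgroups $U\supset H$ [Ser97, Ch. I, §2.2]. It is enough to find, for each such $U$, an open subgroup of even index in $U$ which contains $H$.

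Put $\Gamma_1=U\cap\Gamma$ and choose a torsion-free normal subgroup $K\subset\Gamma_1$ of finite index $j$. The finite group $P=\Gamma_1/K^2[K,K]$ is a quotient of $U$. It has the normal $2$-subgroup $V=H_1(K;\mathbb F_2)$ of index $j$, and

$$\dim V=2-j\chi(\Gamma_1)\ge2+jN.$$

Suppose that the image of $H$ in $P$ has odd index. Then it contains $V$ as a subgroup of index at most $j$. By Schreier's bound, $V$ is generated by $1+j(N-1)$ elements, a contradiction. So the image has even index, and its preimage in $U$ is the required subgroup. $\square$

Call a finite group *2-cyclic* if it is abelian and its Sylow $2$-subgroup is cyclic.

**Corollary 4.1.2.** *Two commuting elements of $\Pi$ generate a 2-cyclic subgroup in every finite quotient of $\Pi$.*

*Proof.* Consider the closed abelian subgroup they generate. Its Sylow pro-$2$ subgroup has two generators, and so has vanishing $H^2$ by Lemma 4.1.1. It is therefore a free pro-$2$ group [Ser97, Ch. I, §4.2]. Being abelian, it is procyclic. $\square$

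### 4.2 Passing to Finite Quotients

**Proposition 4.2.1.** *There are a surjection of finite groups $Q\to Q_1$ and a Gu–Wen cocycle $(e,\nu)$ on $Q_1$ such that:*

- **(P1)** *$Q$ is perfect with trivial centre, and the pullback of $e$ to $Q$ is not a coboundary.*
- **(P2)** *$(e,\nu)$ has a trivialisation on every subgroup of $Q_1$ generated by $N$ elements.*
- **(P3)** *Any two commuting elements of $Q$ generate a 2-cyclic subgroup in $Q_1$.*

*Proof.* Let $e$ represent the non-zero class in $H^2(\Pi;\mathbb F_2)$. Since $H^4(\Pi;\mathbb F_2)=0$, we can complete it to a Gu–Wen cocycle $(e,\nu)$. By continuity this factors through a finite quotient $Q_0$. All finite quotients below are chosen to map onto $Q_0$.

Take a tuple in $\Pi^N$ and let $H$ be the closed subgroup it generates. By Lemma 4.1.1 there is $\xi$ on $H$ with $\delta\xi=e$. The cochain $\nu+\xi\cup e$ is closed, so by the same lemma it equals some $\delta\lambda$. The pair $(\xi,\lambda)$ factors through the image of $H$ in a finite quotient of $\Pi$.

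It then gives a trivialisation for all tuples with the same image in that quotient, and these form an open set. By compactness of $\Pi^N$, finitely many quotients suffice. Any finite quotient $Q_1$ mapping onto all of them satisfies (P2).

Next consider the pairs in $\Pi^2$ whose images in $Q_1$ do not generate a 2-cyclic group. They form a compact set. By Corollary 4.1.2 their commutators form a compact subset of $\Pi$ which does not contain $1$. Choose an open normal subgroup $W\subset\ker(\Pi\to Q_1)$ disjoint from this subset, and small enough that $K=W\cap\Gamma$ is torsion-free. Then (P3) holds for $\Pi/W=\Gamma/K$, and hence for every finite quotient mapping onto it.

Finally let $p$ be an odd prime not dividing $|\Gamma/K|$, and set

$$Q=\Gamma/K^p[K,K]\cong V\rtimes\Gamma/K,\qquad V=H_1(K;\mathbb F_p).$$

The group $Q$ is perfect. The cocycle $e$ is not a coboundary on $Q$, because it is not one on $\Pi$.

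The group $\Gamma/K$ acts faithfully by isometries on the closed hyperbolic surface $\mathbb H/K$. As $p\ge3$, it acts faithfully on $V$ [FM12, Sec. 6.4]. So the centre of $Q$ consists of the invariant vectors in $V$. By Maschke's theorem these form an abelian direct factor of $Q$, which must be trivial. $\square$

### 4.3 Signs on Commuting Pairs

Fix data as in Proposition 4.2.1. For a subgroup $H$ of $Q$ or $Q_1$, let $\tilde H=H\times\mathbb F_2$ be the central extension with product

$$(x,i)(y,j)=(xy,\ i+j+e(x,y)).$$

Put $G=\tilde Q$, $G_1=\tilde Q_1$ and $z=(1,1)$. Write $g=(\bar g,a(g))$ and ${}^hg=hgh^{-1}$. We pull functions back along $G\to G_1\to Q_1$ without changing their names.

Since $\delta a=e$, the cochain

$$w=\nu+a\cup e$$

is a $3$-cocycle on $G_1$, and so on $G$. It satisfies

$$w(z,h,k)=e(\bar h,\bar k),\qquad w(h,z,k)=w(h,k,z)=0.\tag{4.1}$$

Its transgression is

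$$\beta_g(h,k)=w(h,k,g)+w(h,{}^kg,k)+w({}^{hk}g,h,k).$$

Let $t=(\xi,\lambda)$ be a trivialisation on $H$. On $\tilde H$ define

$$\varphi_t=a+\xi,\qquad\tau_t=\lambda+\varphi_t\cup\xi,\qquad\kappa^t_g(h)=\tau_t(h,g)+\tau_t({}^hg,h).$$

Then $\varphi_t:\tilde H\to\mathbb F_2$ is a homomorphism with $\varphi_t(z)=1$, and $\delta\tau_t=\nu+\xi\cup e+\varphi_t\cup e=w$. Substituting this into the definition of $\beta$ gives

$$\beta_g(h,k)=\kappa^t_g(k)+\kappa^t_{{}^kg}(h)+\kappa^t_g(hk).\tag{4.2}$$

The homomorphisms $\varphi_t$ need not agree on the overlaps of their domains. The next lemma makes a coherent choice on 2-cyclic subgroups. We write $g_2$ for the $2$-part of an element $g$.

**Lemma 4.3.1.** *There is a class function $\varphi_0:G_1\to\mathbb F_2$ with $\varphi_0(zg)=\varphi_0(g)+1$ which restricts to a homomorphism on $\tilde A$ for every 2-cyclic subgroup $A\subset Q_1$.*

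*Proof.* By (P2), any two elements of $G_1$ lie in the domain of some $\varphi_t$. This has two consequences for a $2$-element $g$.

- The element $zg$ is not conjugate to an odd power of $g$. Otherwise apply a $\varphi_t$ defined on $g$ and on the conjugating element.
- The elements $g$ and $zg$ are not both squares. Otherwise apply a $\varphi_t$ defined on the two square roots.

Call two $2$-elements equivalent if one is conjugate to an odd power of the other. Multiplication by $z$ acts freely on the equivalence classes, and each orbit contains at most one class of squares. So we can choose $\varphi_0$ on $2$-elements to be constant on classes, to vanish on squares, and to change under multiplication by $z$. Extend it by $\varphi_0(g)=\varphi_0(g_2)$.

Let $A$ be 2-cyclic. Then $\tilde A$ is abelian, since its commutators lie in $\langle z\rangle$ and are killed by some $\varphi_t$. Its Sylow $2$-subgroup has the form $\langle y,z\rangle$. By construction $\varphi_0(y^iz^j)=i\varphi_0(y)+j$ for all $i,j$. As $g\mapsto g_2$ is a homomorphism on $\tilde A$, so is $\varphi_0$. $\square$

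In particular, $zg$ is never conjugate to $g$ in $G$. So two elements of $G$ commute if and only if their images in $Q$ do.

**Lemma 4.3.2.** *There is an $\mathbb F_2$-valued function $\varepsilon$ on the commuting pairs of $G$ with the following properties.*

1. *$\varepsilon(g,h)=\varepsilon(h,g)$, $\ \varepsilon(g,g)=\varphi_0(g)$ and $\varepsilon(g,z)=a(g)$.*
2. *Let $t$ be a trivialisation on a subgroup of $Q_1$ containing the images of $g$ and $h$, and put $u=\varphi_t+\varphi_0$. Then*
$$\varepsilon(g,h)=\kappa^t_g(h)+\varphi_t(g)\varphi_t(h)+u(g)u(h).$$
3. *For $h,k$ in the centraliser $C_G(g)$ we have $\varepsilon(g,h)+\varepsilon(g,k)+\varepsilon(g,hk)=\beta_g(h,k)$.*

*Proof.* Let $g,h$ commute and let $A\subset Q_1$ be generated by their images. It is 2-cyclic by (P3). For a trivialisation $t$ on $A$ put

$$\varepsilon_t(g,h)=\tau_t(g,h)+\tau_t(h,g)+\varphi_t(g)\varphi_t(h).$$

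We first compare two trivialisations $t=(\xi,\lambda)$ and $t'=(\xi',\lambda')$ on $A$. The difference $u=\xi+\xi'=\varphi_t+\varphi_{t'}$ is a homomorphism, and

$$\tau_t+\tau_{t'}=(\lambda+\lambda'+u\cup\xi)+\varphi_t\cup u+u\cup u.$$

The term in brackets is a $2$-cocycle on $A$. It is symmetric, because its antisymmetrisation is an alternating form on $A/A^2$, which has dimension at most one. The term $u\cup u$ is symmetric as well. The antisymmetrisation of $\varphi_t\cup u$ cancels the cross terms of $\varphi_{t'}(g)\varphi_{t'}(h)$. We are left with

$$\varepsilon_t(g,h)+\varepsilon_{t'}(g,h)=u(g)u(h).\tag{4.3}$$

For any homomorphism $u:A\to\mathbb F_2$, the pair $(\xi+u,\lambda+u\cup\xi)$ is again a trivialisation. By Lemma 4.3.1 there is thus a trivialisation $t_0$ on $A$ with $\varphi_{t_0}=\varphi_0$. Define $\varepsilon(g,h)=\varepsilon_{t_0}(g,h)$.

By (4.3) this does not depend on the choice of $t_0$, and (2) holds. The first two identities in (1) are immediate. The third follows from $\tau_t(z,g)=\xi(\bar g)$ and $\tau_t(g,z)=0$.

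For (3), let $H\subset Q_1$ be generated by the images of $g,h,k$. Choose a trivialisation $t$ on $H$, which is possible since $N\ge3$. The function $u=\varphi_t+\varphi_0$ descends to $H$ and is a homomorphism on each 2-cyclic subgroup. By (2) and (4.2) it suffices to show that $y\mapsto u(x)u(y)$ is a homomorphism on $H$, where $x$ is the image of $g$.

This is clear if $u(x)=0$, so suppose $u(x)=1$. Every $y\in H$ is the image of an element of $C_G(g)$, and so $\langle x,y\rangle$ is 2-cyclic by (P3). As $u$ is a homomorphism on this group with $u(x)=1$, its Sylow $2$-subgroup is generated by $x_2$.

Thus all $2$-elements of $H$ lie in the central subgroup $\langle x_2\rangle$. By the Schur–Zassenhaus theorem, $H$ is the direct product of $\langle x_2\rangle$ and a group of odd order. Hence $y\mapsto u(y)=u(y_2)$ is a homomorphism. $\square$

## 5 The Construction

We now turn the data of Section 4 into a spin modular category. Lemma 4.3.2 will identify its modular data, and property (P2) will identify its invariants on manifolds of small genus.

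### 5.1 A Fermion in a Twisted Double

For a subgroup $H\subset Q$, let $\mathcal C^H$ be the Drinfeld centre of the category of $\tilde H$-graded vector spaces with associator $(-1)^w$. It is a unitary modular category with $\mathcal D=|\tilde H|$ and $\Delta=1$. We set $\mathcal C=\mathcal C^Q$.

We use the standard description of these categories [DPR90, CGR00]. An object is a graded vector space $V=\bigoplus_{g\in\tilde H}V_g$ with maps $h\triangleright:V_g\to V_{{}^hg}$ such that $1\triangleright=\mathrm{id}$ and

$$h\triangleright(k\triangleright v)=(-1)^{\beta_g(h,k)}\,(hk)\triangleright v\qquad(v\in V_g).$$

On $V_g\otimes V'_{g'}$ the element $h$ acts diagonally, with an extra sign whose exponent is

$$w(h,g,g')+w({}^hg,h,g')+w({}^hg,{}^hg',h).$$

For $v\in V_g$ the braiding is $v\otimes v'\mapsto(g\triangleright v')\otimes v$ and the twist is $v\mapsto g\triangleright v$. Categorical traces are ordinary traces. Simple objects correspond to pairs of a conjugacy class, represented by $g$, and an irreducible $\beta_g$-projective representation of the centraliser of $g$.

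Let $f$ be the one-dimensional space in degree $z$ on which $h$ acts by $(-1)^{a(h)}$.

**Lemma 5.1.1.**

1. *$f$ is a fermion in $\mathcal C^H$. An object $V$ has degree $i$ if and only if $z$ acts on each $V_g$ by $(-1)^{i+a(g)}$.*
2. *If $H$ is generated by $N$ elements, then $\mathcal C^H$ is ribbon equivalent to $Z(\mathsf{Vect}_H)\boxtimes Z(\mathsf{Vect}_{\mathbb Z_2})$, with $f$ corresponding to the fermion of the second factor.*

*Proof.* By (4.1) we have $\beta_z=e=\delta a$, so $f$ is an object. Again by (4.1), the extra sign on $f\otimes f$ is trivial, so $f\otimes f\cong1$. The twist is $(-1)^{a(z)}=-1$. The double braiding of $f$ with $V_g$ is $(-1)^{a(g)}z\triangleright$. This proves (1).

For (2), pull back a trivialisation $t$ from the image of $H$ in $Q_1$. Since $w=\delta\tau_t$, rescaling $h\triangleright$ on $V_g$ by $(-1)^{\kappa^t_g(h)}$ gives a ribbon equivalence with $Z(\mathsf{Vect}_{\tilde H})$. As $\kappa^t_z(h)=\xi(\bar h)$, it sends $f$ to the character $(-1)^{\varphi_t}$ placed in degree $z$. Now use the isomorphism $\tilde H\to H\times\mathbb Z_2$, $g\mapsto(\bar g,\varphi_t(g))$. $\square$

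### 5.2 Modular Data

**Proposition 5.2.1.** *There is a bijection $V\mapsto(\bar V,j_V)$ from $\mathrm{Irr}(\mathcal C_0)$ to $\mathrm{Irr}(Z(\mathsf{Vect}_Q))\times\mathbb Z_2$ such that*

$$\theta_V=(-1)^{j_V}\theta_{\bar V},\qquad s_{VW}=s_{\bar V\bar W}.$$

*Proof.* For $V\in\mathcal C$ and commuting $g,h\in G$ define

$$\rho^V_g(h)=(-1)^{\varepsilon(g,h)}\,h\triangleright|_{V_g},\qquad\chi_V(g,h)=\mathrm{tr}\,\rho^V_g(h).$$

By Lemma 4.3.2 (3), $\rho^V_g$ is a linear representation of $C_G(g)$. Since $\varepsilon(g,z)=a(g)$, Lemma 5.1.1 shows that $V\in\mathcal C_0$ exactly when all $\rho^V_g(z)$ are the identity. In that case $\rho^V_g$ descends to $C_G(g)/\langle z\rangle=C_Q(\bar g)$.

We check that $\chi_V$ is invariant under simultaneous conjugation by $k\in G$. Choose a trivialisation $t$ on the subgroup of $Q_1$ generated by the images of $g,h,k$. By (4.2), the maps $(-1)^{\kappa^t_g(h)}h\triangleright$ form a linear action of the preimage of this subgroup in $G$. Their traces are therefore invariant under conjugation by $k$. By Lemma 4.3.2 (2), these traces differ from $\chi_V(g,h)$ by the sign with exponent $\varphi_t(g)\varphi_t(h)+u(g)u(h)$. This sign is invariant too, since $\varphi_t$ and $u$ are class functions.

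Each conjugacy class of $Q$ lifts to two classes of $G$, which are distinguished by the value of $\varphi_0$. Let $V\in\mathcal C_0$ be simple and supported on the class of $g$. Put $j_V=\varphi_0(g)$. Let $\bar V$ be the simple object of $Z(\mathsf{Vect}_Q)$ given by $\bar g$ and the irreducible representation $\rho^V_g$ of $C_Q(\bar g)$.

This defines a bijection. Writing $\chi_{\bar V}(x,y)$ for the trace of $y$ on $\bar V_x$, conjugation invariance gives, for all commuting $g,h$,

$$\chi_V(g,h)=\begin{cases}\chi_{\bar V}(\bar g,\bar h),&\varphi_0(g)=j_V,\\0,&\text{otherwise.}\end{cases}$$

The formula for the twist follows from $\varepsilon(g,g)=\varphi_0(g)$. For the $S$-matrix, the symmetry of $\varepsilon$ gives

$$s_{VW}=\sum_{gh=hg}\mathrm{tr}(h\triangleright|_{V_g})\,\mathrm{tr}(g\triangleright|_{W_h})=\sum_{gh=hg}\chi_V(g,h)\,\chi_W(h,g).$$

Each commuting pair $(x,y)$ in $Q$ has exactly one lift $(g,h)$ with $\varphi_0(g)=j_V$ and $\varphi_0(h)=j_W$, and this lift commutes. So the sum equals $\sum_{xy=yx}\chi_{\bar V}(x,y)\chi_{\bar W}(y,x)=s_{\bar V\bar W}$. $\square$

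### 5.3 Closed Manifolds

**Proposition 5.3.1.** *If $\pi_1(M)$ is generated by $N$ elements, then $\mathcal Z^{\mathsf{sp}}(M,s)=|\mathrm{Hom}(\pi_1M,Q)|/|Q|$ for every spin structure $s$.*

*Proof.* Write $M=M_L$, where $L$ is a braid closure with the blackboard framing. Colour the components by objects $V_i\in\mathcal C^H$. The link invariant is the trace of the braid on the tensor product of the colours of its strands.

The braid permutes the homogeneous summands of this tensor product according to Artin's action on tuples of group elements. The fixed tuples correspond to homomorphisms $\rho:\pi_1(S^3\setminus L)\to\tilde H$. On the summand belonging to $\rho$, the braid acts by a sign, a permutation of the tensor factors, and a group element on each factor. Composing these group elements along each component gives

$$\mathcal F(L(V_1,\dots,V_{|L|}))=\sum_\rho\eta(\rho)\prod_i\mathrm{tr}\big(\rho(\ell_i)\triangleright\big|_{(V_i)_{\rho(m_i)}}\big).\tag{5.1}$$

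Here $m_i$ and $\ell_i$ are a meridian and the corresponding framing longitude of the $i$-th component. The sign $\eta(\rho)$ is a product of values of $(-1)^w$. It depends on the braid and on $\rho$, but not on the $V_i$ or on $H$.

All dimensions in $\mathcal C^H$ are positive integers, so $\omega$ is the class of the object $R=\bigoplus_XX^{\oplus d_X}$. Each $R_g$ is a multiple of the twisted regular representation of the centraliser of $g$, and it has dimension $|\tilde H|$. By Lemma 5.1.1 (1), the trace of a centralising element $h$ on the part of $R_g$ belonging to $\omega_i$ is

$$|H|\ \text{ for }h=1,\qquad(-1)^{i+a(g)}|H|\ \text{ for }h=z,\qquad0\ \text{ otherwise.}$$

Put $I(H)=|\tilde H|^{-|L|}\mathcal F_{\mathcal C^H}(L(\omega_s))$. By (5.1), $I(H)$ is a sum over homomorphisms $\rho$ into $\tilde H$ of weights which do not depend on $H$. The weight of $\rho$ vanishes unless all $\rho(\ell_i)$ lie in $\langle z\rangle$, that is, unless the induced map $\bar\rho$ to $Q$ factors through $\pi_1M$.

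Let $J(K)$ be the total weight of those $\rho$ for which $\bar\rho$ has image exactly $K$. Then

$$I(H)=\sum_{K\subset H}J(K),$$

and $J(K)=0$ unless $K$ is generated by $N$ elements.

If $H$ is generated by $N$ elements, we can compute $I(H)$ from Lemma 5.1.1 (2). The version of (5.1) without signs shows that $Z(\mathsf{Vect}_H)$ contributes $|H|^{|L|}\,|\mathrm{Hom}(\pi_1M,H)|$. The factor $Z(\mathsf{Vect}_{\mathbb Z_2})$ contributes

$$\sum_{y\in\mathbb Z_2^{|L|}}(-1)^{y^T\Lambda y+y^T\Lambda s}=2^{|L|},$$

because $s$ is characteristic. Hence $I(H)=|\mathrm{Hom}(\pi_1M,H)|$ for such $H$.

We claim that $J(K)$ is the number of surjections $\pi_1M\to K$ for every $K\subset Q$. If $K$ needs more than $N$ generators, both numbers are zero. Otherwise the claim follows from the value of $I(K)$ by induction on $|K|$.

Summing over $K$ gives $I(Q)=|\mathrm{Hom}(\pi_1M,Q)|$. By (2.1), $\mathcal Z^{\mathsf{sp}}(M,s)=2I(Q)/|G|=I(Q)/|Q|$. $\square$

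### 5.4 The Main Theorem

**Theorem 5.4.1.** *The unitary spin modular category $(\mathcal C,f)$ has the following properties.*

1. *The fermion has no fixed points, and $1$ and $f$ are the only invertible objects. The universal grading group of $\mathcal C$ is $\mathbb Z_2$.*
2. *$\mathcal C_0$ is not split, but it has the same modular data as $Z(\mathsf{Vect}_Q)\boxtimes\langle f\rangle$.*
3. *If $\pi_1(M)$ is generated by $N$ elements, then $\mathcal Z^{\mathsf{sp}}(M,s)=|\mathrm{Hom}(\pi_1M,Q)|/|Q|$ for every $s$.*
4. *The state spaces are even in genus $g\le N/2$, but not in every genus.*

*Proof.* (1) Tensoring with $f$ multiplies the support of an object by $z$. As $zg$ is never conjugate to $g$, there are no fixed points.

By (P1) the centre of $G$ is $\langle z\rangle$. The group $G$ is also perfect: otherwise $[G,G]$ would be a complement to $\langle z\rangle$, and $e$ would be a coboundary on $Q$. An invertible object is one-dimensional and so is supported on a central element. After tensoring with $f$ if necessary, it is supported on $1$. It is then a linear character of $G$, and hence trivial. The statement about the grading follows from Section 2.1.

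(2) A vortex $X$ with $X\otimes X\in\langle f\rangle$ has $X\otimes X^*\in\{1,\,1\oplus f\}$, so it is invertible or a fixed point. By (1) there is no such vortex, and $\mathcal C_0$ is not split by Theorem 3.2.1. The modular data are given by Proposition 5.2.1.

(3) This is Proposition 5.3.1.

(4) The object $\mathbb L$ is supported on commutators of $G$. If $2g\le N$, then $z$ is not a product of $g$ commutators, since by (P2) the $2g$ elements involved lie in the domain of some $\varphi_t$. So (2.2) vanishes for these $g$.

On the other hand, $f$ centralises all invertible objects by (1). It therefore lies in the adjoint subcategory, and (2.2) is non-zero for some $g$. $\square$

Part 3 covers all manifolds of Heegaard genus at most $N$. It also covers all mapping tori of surfaces with $2g+1\le N$. In these genera, spin mapping classes thus have the same traces as in the untwisted gauge theory of $Q$. By part 1 and Theorem 3.1.1, the invariants nevertheless depend on the spin structure, and not only through the induced spin$^c$ structure.

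## 6 Applications

We first describe the odd part of the state spaces for general spin modular categories. We then return to the question of what the modular data of $\mathcal C_0$ determine.

### 6.1 Fermion Parity

**Proposition 6.1.1.** *For a spin modular category the following are equivalent.*

1. *The state spaces of all closed spin surfaces are even.*
2. *There is an invertible vortex.*
3. *The closed invariants depend only on the induced spin$^c$ structure.*

*Proof.* By (2.2), condition (1) says that $f$ is not in the adjoint subcategory. This means that some invertible object does not centralise $f$, which is (2). The equivalence of (2) and (3) is Theorem 3.1.1 for $n=0$. $\square$

The equivalence of (1) and (2) is implicit in [GR24, Rem. 5.1.6]. Theorem 5.4.1 shows that the absence of fixed points does not imply these conditions. In physical terms, there are fermionic phases in which no vortex binds a Majorana mode and which still have odd ground states on closed surfaces.

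In the unitary case the possible behaviours are as follows.

**Proposition 6.1.2.** *For a unitary spin modular category exactly one of the following holds.*

1. *There is an invertible vortex, and all state spaces are even.*
2. *There is a fixed point of dimension $\sqrt2$, and the state space of $(\Sigma_g,\sigma)$ is purely of parity $\mathrm{Arf}(\sigma)$.*
3. *There is neither, and $\dim_-(\Sigma_g,\sigma)/\dim_+(\Sigma_g,\sigma)\to1$ as $g\to\infty$, uniformly in $\sigma$.*

*Proof.* By [GR24, Prop. 5.1.5] we have $\dim_\pm=\mathcal D^{2g-2}4^{-g}(E_0\pm E_1)$, where

$$E_0=\sum_{X\in\mathrm{Irr}(\mathcal C_0)}d_X^{2-2g},\qquad E_1=\sum_{\substack{X\in\mathrm{Irr}(\mathcal C_1)\\ fX\not\cong X}}d_X^{2-2g}+(-1)^{\mathrm{Arf}(\sigma)}\sum_{fX\cong X}2\,(d_X^2/2)^{1-g}.$$

The first case is Proposition 6.1.1.

Let $Y$ be a fixed point of dimension $\sqrt2$, so that $Y\otimes Y^*\cong1\oplus f$. For simple $X,X'\in\mathcal C_0$ we have

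$$\mathrm{Hom}(X\otimes Y,X'\otimes Y)\cong\mathrm{Hom}(X,X'\oplus fX').$$

So $X\otimes Y$ is simple and determines $X$ up to $f$. Every vortex $Y'$ arises in this way, being a summand of $(Y'\otimes Y^*)\otimes Y$. Thus all vortices are fixed points, which excludes the first case, and $E_1=(-1)^{\mathrm{Arf}(\sigma)}E_0$.

In the remaining case all vortices have $d_X>1$ and all fixed points have $d_X^2>2$. Then $E_1\to0$, while $E_0\ge2$. $\square$

The categories of Theorem 5.4.1 belong to the third case. If one allows further invertible objects in $\mathcal C_0$, there are much simpler examples in which the first odd state appears in a prescribed genus.

**Example 6.1.3.** Let $r\ge2$, and let $P$ be a central extension of $U=\mathbb F_2^{2r}$ by $\Lambda^2U$ whose commutator map is the wedge product. Let $z\in\Lambda^2U$ be non-degenerate. It is a product of $g$ commutators exactly when $g\ge r$.

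Let $v\in Z(\mathsf{Vect}_P)$ be the invertible object in degree $z$ with trivial action, and let $\psi$ be the fermion of a unitary Ising category. Then $f=v\boxtimes\psi$ is a fermion in the product of the two categories. It has no fixed points, because $z$ is not a commutator.

The state space of $Z(\mathsf{Vect}_P)$ in genus $g$ with a puncture $v$ has a basis given by the conjugacy classes of tuples $(x_i,y_i)$ with $\prod_{i=1}^g[x_i,y_i]=z$. The Ising state space with a puncture $\psi$ is non-zero for all $g\ge1$. By (2.2), odd states occur in genus $g$ if and only if $g\ge r$.

### 6.2 Fusion Rules and Modular Data

**Corollary 6.2.1.** *There are two unitary super-modular categories with the same modular data and non-isomorphic fusion rings. One of them is split and the other is not.*

*Proof.* Take $\mathcal C_0$ and $Z(\mathsf{Vect}_Q)\boxtimes\langle f\rangle$ from Theorem 5.4.1. Suppose that their fusion rings were isomorphic as based rings. Since $f$ is the only non-trivial invertible object of $\mathcal C_0$, there would be a fusion subcategory $\mathcal B\subset\mathcal C_0$ with $\mathrm{Irr}(\mathcal C_0)=\mathrm{Irr}(\mathcal B)\sqcup f\,\mathrm{Irr}(\mathcal B)$.

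A transparent object of $\mathcal B$ is then transparent in $\mathcal C_0$, and so $\mathcal B$ is modular. This would make $\mathcal C_0$ split, a contradiction. $\square$

The modular data of minimal modular extensions are computed from those of $\mathcal C_0$ in low rank in [SYCK23]. In general they are not determined, even up to the sixteen choices of extension. By Theorem 3.2.1, every minimal modular extension of the split category above has a vortex of dimension at most $\sqrt2$. All vortices of $\mathcal C$ have dimension at least $2$.

The modular data are equivalent to the traces of $\theta$ on $a$ and on $a\otimes b$ together with the dimensions. One more tensor factor is enough to recover the fusion rules.

**Proposition 6.2.2.** *Let $(\mathcal C,f)$ be a unitary spin modular category and let $a,b,c\in\mathcal C_0$ be simple. Then*

$$N_{ab}^c+N_{ab}^{fc}=\frac1{\dim\mathcal C_0}\sum_{X\in\mathrm{Irr}(\mathcal C_0)}\frac{s_{aX}\,s_{bX}\,s_{c^*X}}{d_X},$$

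$$N_{ab}^c-N_{ab}^{fc}=\frac1{\dim\mathcal C_0}\sum_{X\in\mathrm{Irr}(\mathcal C_0)}\frac{\mathrm{tr}(\theta_{a\otimes b\otimes X})\,s_{c^*X}}{\theta_c\,\theta_X}.$$

*Proof.* Orthogonality of the $S$-matrix of $\mathcal C$ and the identity $s_{fY,X}=(-1)^{\deg X}s_{YX}$ give

$$\sum_{X\in\mathrm{Irr}(\mathcal C_0)}s_{YX}\,s_{c^*X}=\dim\mathcal C_0\cdot(\delta_{Y,c}+\delta_{Y,fc}).$$

Apply this to

$$\frac{s_{aX}s_{bX}}{d_X}=\sum_YN_{ab}^Y\,s_{YX}\qquad\text{and}\qquad\mathrm{tr}(\theta_{a\otimes b\otimes X})=\theta_X\sum_YN_{ab}^Y\,\theta_Y\,s_{YX},$$

and use $\theta_{fc}=-\theta_c$. $\square$

The first identity is the Verlinde formula of [BGHNPRW17]. The trace in the second is the invariant of the framed three-component Hopf link. In a modular category this invariant is a function of the modular data. By Corollary 6.2.1, in a super-modular category it is not.

## References

- **[BBC17]** A. Beliakova, C. Blanchet, E. Contreras, *Spin modular categories*, Quantum Topol. 8 (2017), arXiv:1411.4232.
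- **[BCPT26]** J. Berean-Dutcher, C. Córdova, J. Parra-Martinez, R. Tuddenham, *The Anyon Atlas*, arXiv:2610.25439.
- **[Bel98]** A. Beliakova, *Spin topological quantum field theories*, Int. J. Math. 9 (1998), arXiv:q-alg/9608014.
- **[BGHNPRW17]** P. Bruillard, C. Galindo, T. Hagge, S.-H. Ng, J. Plavnik, E. Rowell, Z. Wang, *Fermionic modular categories and the 16-fold way*, J. Math. Phys. 58 (2017), arXiv:1603.09294.
- **[BGK17]** L. Bhardwaj, D. Gaiotto, A. Kapustin, *State sum constructions of spin-TFTs and string net constructions of fermionic phases of matter*, JHEP (2017), arXiv:1605.01640.
- **[BK01]** B. Bakalov, A. Kirillov, *Lectures on Tensor Categories and Modular Functors*, AMS (2001).
- **[Bla03]** C. Blanchet, *A spin decomposition of the Verlinde formulas for type A modular categories*, Commun. Math. Phys. 257 (2005).
- **[BM96]** C. Blanchet, G. Masbaum, *Topological quantum field theories for surfaces with spin structure*, Duke Math. J. 82 (1996).
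- **[Bru00]** A. Bruguières, *Catégories prémodulaires, modularisations et invariants des variétés de dimension 3*, Math. Ann. 316 (2000).
- **[BRWZ18]** P. Bonderson, E. Rowell, Z. Wang, Q. Zhang, *Congruence subgroups and super-modular categories*, Pacific J. Math. 296 (2018), arXiv:1704.02041.
- **[CGR00]** A. Coste, T. Gannon, P. Ruelle, *Finite group modular data*, Nucl. Phys. B 581 (2000).
- **[CKSY23]** G. Y. Cho, H.-C. Kim, D. Seo, M. You, *Classification of fermionic topological orders from congruence representations*, arXiv:2210.03681.
- **[Dav14]** A. Davydov, *Bogomolov multiplier, double class-preserving automorphisms, and modular invariants for orbifolds*, J. Math. Phys. 55 (2014).
- **[DPR90]** R. Dijkgraaf, V. Pasquier, P. Roche, *Quasi Hopf algebras, group cohomology and orbifold models*, Nucl. Phys. B Proc. Suppl. 18B (1990).
- **[FKS18]** D. Freed, Z. Komargodski, N. Seiberg, *The sum over topological sectors and $\theta$ in the 2+1-dimensional $\mathbb{CP}^1$ $\sigma$-model*, Commun. Math. Phys. 362 (2018).
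- **[FM12]** B. Farb, D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press (2012).
- **[GJZ08]** F. Grunewald, A. Jaikin-Zapirain, P. Zalesskii, *Cohomological goodness and the profinite completion of Bianchi groups*, Duke Math. J. 144 (2008).
- **[GK16]** D. Gaiotto, A. Kapustin, *Spin TQFTs and fermionic phases of matter*, Int. J. Mod. Phys. A 31 (2016), arXiv:1505.05856.
- **[GN08]** S. Gelaki, D. Nikshych, *Nilpotent fusion categories*, Adv. Math. 217 (2008).
- **[GR24]** J. Gröne, I. Runkel, *Three-dimensional spin TFTs from gauging line defects*, arXiv:2406.17336.
- **[GS99]** R. Gompf, A. Stipsicz, *4-Manifolds and Kirby Calculus*, AMS (1999).
- **[GW14]** Z.-C. Gu, X.-G. Wen, *Symmetry-protected topological orders for interacting fermions: fermionic topological nonlinear $\sigma$ models and a special group supercohomology theory*, Phys. Rev. B 90 (2014).
- **[KB21]** R. Kobayashi, M. Barkeshli, *(3+1)D path integral state sums on curved U(1) bundles and U(1) anomalies of (2+1)D topological phases*, arXiv:2111.14827.
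- **[KB25]** R. Kobayashi, M. Barkeshli, *Soft symmetries of topological orders*, arXiv:2501.03314.
- **[KO02]** A. Kirillov, V. Ostrik, *On a q-analogue of the McKay correspondence and the ADE classification of $\widehat{\mathfrak{sl}}_2$ conformal field theories*, Adv. Math. 171 (2002).
- **[LKW16]** T. Lan, L. Kong, X.-G. Wen, *A theory of 2+1D fermionic topological orders and fermionic/bosonic topological orders with symmetries*, Phys. Rev. B 94 (2016), arXiv:1507.04673.
- **[LT26]** R. Luo, J. Tian, *Inequivalent modular tensor categories with identical S, T and W*, arXiv:2609.33231.
- **[MS21]** M. Mignard, P. Schauenburg, *Modular categories are not determined by their modular data*, Lett. Math. Phys. 111 (2021).
- **[Müg03]** M. Müger, *On the structure of modular categories*, Proc. London Math. Soc. 87 (2003).
- **[Ser97]** J.-P. Serre, *Galois Cohomology*, Springer (1997).
- **[SYCK23]** D. Seo, M. You, G. Y. Cho, H.-C. Kim, *Modular extension of topological orders from congruence representations*, arXiv:2312.00868.
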